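\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[On stationary total curvature]{On stationary total curvature and hypersurfaces of spheres with vanishing Gauss--Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an even-dimensional Euclidean hypersurface with cone-like ends and stationary total curvature. We prove that its normalized total curvature is an integer, which solves a problem of Dillen and K\"uhnel. We also answer their question whether a closed hypersurface of a sphere with vanishing Gauss--Kronecker curvature must be a tube of radius $\pi/2$. In $S^4$, such a hypersurface is fibred by great circles if it is analytic. In the $C^\infty$ category there is an embedded counterexample, and infinitely many closed hyperbolic $3$-manifolds occur as immersed counterexamples.
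\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a complete surface of finite topological type with integrable Gauss curvature $K$. The Cohn-Vossen inequality [CV] reads:
$$\frac{1}{2\pi}\int_M K\le\chi(M).$$
In general the difference between the two sides varies continuously with the shape of the ends. It is an integer for minimal surfaces of $\R^3$ (Osserman [Os]), and for surfaces with square integrable second fundamental form (White [Wh]).

In [DK], Dillen and K\"uhnel study this difference in higher dimensions. Let $n$ be even and let $M^n\to\R^{n+1}$ be a hypersurface with cone-like ends (Definition 3.1). Its link at infinity is a closed hypersurface $\phi:L^{n-1}\to S^n$, whose shape operator we denote by $A$. The normalized total curvature of $M$ is:
$$\kappa(M)=\frac{2}{c_n}\int_M K,$$
where $K$ is the Gauss--Kronecker curvature of $M$ and $c_n=\mathrm{Vol}(S^n)$. They show that $\kappa(M)$ is stationary, for variations which are allowed to move the ends, if and only if:
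\begin{equation}\label{deg}
\det A\equiv0 \ \hbox{ on } L.
\end{equation}
For $n=4$, they prove that a stationary value $\kappa(M)$ is an integer if the rank of $A$ is constant on each component of $L$. They leave two problems open.
\begin{enumerate}
\item Does this quantization hold in general?
\item Is every closed hypersurface of a sphere satisfying (\ref{deg}) a tube of radius $\pi/2$ around a submanifold?
\end{enumerate}
A positive answer to the second question was proposed there as a way to the first. Here the tube of radius $\pi/2$ around a submanifold $Y$ of $S^n$ is the tautological map from the unit normal bundle of $Y$ to $S^n$. Where this map is an immersion, its shape operator has rank $\dim Y$. The basic example is Cartan's minimal hypersurface of $S^4$, the tube around the Veronese surface. The closed minimal hypersurfaces of $S^4$ satisfying (\ref{deg}) were described as tubes around possibly branched surfaces by de Almeida and Brito [AB] and Ramanathan [Ra]. Further examples and restrictions on the rank can be found in [IM] and [IKM].

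We solve both problems. In Section 3 we prove that, for every even $n$ and with no assumption on the rank, (\ref{deg}) implies (Theorem 3.3):
$$\kappa(M)=\chi(M)-\chi\big(\{p\in L \mid \langle v,\phi(p)\rangle\le0\}\big)\in\Z,$$
where $v^\perp$ is any hyperplane transverse to $\phi$. This integer is even if $M$ is orientable. The proof is short and uses no structure theory for $\phi$. We write the difference $\chi(M)-\kappa(M)$ as an average of Euler characteristics of half-links, as Dutertre does for semi-algebraic sets [Du, Section 5], and we observe that the tangent hyperplanes of $\phi$ are too few to disconnect the space of hyperplanes. The statement fails in codimension two.

The answer to the second question depends on the regularity. In Section 4 we show that a closed connected analytic hypersurface of $S^4$ satisfying (\ref{deg}) is a circle bundle over a surface, whose fibres are mapped onto great circles (Theorem 4.2). Unless it is an equator, it is a tube around a possibly singular surface.

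In Section 5 we show that this is false in the $C^\infty$ category. There is a closed connected embedded solution of (\ref{deg}) in $S^4$ which contains an open piece of an equator and is not an equator (Theorem 5.4). Moreover, every Dehn surgery on a link of great circles with coefficients:
$$\pm\frac{2m_j}{2m_j-1},\qquad m_j\ge2,$$
admits an immersion in $S^4$ satisfying (\ref{deg}) (Theorem 5.5). With results of Walsh [Wa] and Thurston [Th], this gives infinitely many closed hyperbolic $3$-manifolds (Corollary 5.6). These are not circle bundles, even topologically.

Four preliminary lemmas are collected in Section 2.

Throughout, a closed manifold is a compact manifold without boundary, and hypersurfaces are immersed unless we say otherwise. For $v\in S^n$ we put $v^*=\langle v,\cdot\rangle$. If $p$ is a non-degenerate critical point of a function $h$, then $\ind(h,p)$ is the sign of its Hessian determinant. For $\phi:L\to S^n$ we put $L_v=\{v^*\circ\phi\le0\}$.

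\section{Some lemmas}
The first two lemmas are classical. They are due to Morse [Mo] and to Chern and Lashof [CL] respectively.

\begin{lemma}
Let $Q$ be a compact Riemannian manifold with boundary and let $\eta$ be its outward conormal. Let $h$ be a Morse function on $Q$ with no critical point on $\partial Q$, such that $h_{\vert\partial Q}$ is a Morse function. Then:
$$\chi(Q)=\sum_p\ind(h,p)+\sum_{q\,:\,dh_q(\eta)<0}\ind(h_{\vert\partial Q},q),$$
where $p$ and $q$ run over the critical points of $h$ and $h_{\vert\partial Q}$.
\end{lemma}

\begin{lemma}
Let $\psi:Q\to\R^{n+1}$ be a $C^2$ immersion of a compact manifold of dimension at most $n$, and let $\Omega$ be a Borel subset of its unit normal bundle. For almost all $v\in S^n$, $v^*\circ\psi$ is a Morse function, and:
$$\int_{S^n}\sum_{p\,:\,(p,v)\in\Omega}\ind(v^*\circ\psi,p)\,dv=\int_\Omega\det A_{(p,v)},$$
where $A_{(p,v)}$ is the shape operator at $p$ in the direction $v$.
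\end{lemma}

The next lemma is the reason for the quantization.

\begin{lemma}
Let $\phi:L^{n-1}\to S^n$ be a $C^2$ immersion of a closed manifold with $\det A\equiv0$. Let $\Gamma$ be the set of $v\in S^n$ such that $v^\perp$ is not transverse to $\phi$. Then $\Gamma$ is a compact set of measure zero, $S^n\setminus\Gamma$ is connected, and $v\mapsto\chi(L_v)$ is constant on $S^n\setminus\Gamma$.
\end{lemma}
{\it Proof.} The set $\Gamma$ consists of the unit normals of $\phi$ in $S^n$, so it is compact and symmetric. A local unit normal $\xi$ is a $C^1$ map with $d\xi=-d\phi\circ A$, hence its Jacobian vanishes. By the area formula, the $(n-1)$-dimensional Hausdorff measure of $\Gamma$ is zero.

Let $v\notin\Gamma$. The projection of $S^n\setminus\{\pm v\}$ onto $S^n\cap v^\perp$ along the meridians is locally Lipschitz, so it maps $\Gamma$ to a null set. Thus almost every meridian from $v$ to $-v$ avoids $\Gamma$. Every ball contained in $S^n\setminus\Gamma$ meets such a meridian, which proves the connectedness. Finally, $0$ is a regular value of $v^*\circ\phi$ for $v\notin\Gamma$, so the topological type of $L_v$ is locally constant there. $\hfill\Box$

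\begin{lemma}
Let $V$ be a closed subset of an open set $O\subset\R^k$ and let $u$ be a $C^\infty$ function on $O\setminus V$. If $u$ and all its partial derivatives tend to $0$ at each boundary point of $V$, then the extension of $u$ by zero is $C^\infty$ on $O$.
\end{lemma}
{\it Proof.} Let $x_0\in V$ and let $x\notin V$ be close to $x_0$. We apply the mean value theorem between $x$ and the first point of $V$ on the segment from $x$ to $x_0$, and we get $u(x)=o(|x-x_0|)$. Hence the extension is $C^1$, and its derivatives are the extensions by zero of those of $u$. We conclude by induction. $\hfill\Box$

\section{Total curvature of hypersurfaces with cone-like ends}
Let $n$ be even and let $f:M^n\to\R^{n+1}$ be a smooth proper immersion. We put $M_R=\{|f|\le R\}$.

\begin{definition}
We say that $M$ has cone-like ends, with link $\phi:L\to S^n$, if:
\begin{itemize}
\item[(i)] the angle between $f(x)$ and the tangent space at $x$ tends to $0$ as $|f(x)|\to\infty$,
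\item[(ii)] for suitable identifications of $\partial M_R$ with the closed manifold $L$, the maps $\phi_R=\frac1R f_{\vert\partial M_R}$ converge in the $C^2$ topology to the immersion $\phi$ as $R\to\infty$.
\end{itemize}
In this case we set $\kappa(M)=\frac{2}{c_n}\lim_{R\to\infty}\int_{M_R}K$.
\end{definition}

By (i), $|f|$ has no critical point outside a compact set. So $\partial M_R$ is a manifold and $\chi(M_R)=\chi(M)$ for $R$ large. For any closed hypersurface $\phi:L\to S^n$ we define the defect:
$$\delta(\phi)=\frac1{c_n}\int_{S^n}\chi(L_v)\,dv.$$
The unit normals of $\phi$ in $\R^{n+1}$ are the vectors $v=\cos\sigma\,\xi-\sin\sigma\,\phi$, where $\xi$ is a local unit normal in $S^n$. The corresponding shape operator is $\cos\sigma\,A+\sin\sigma\,I$. For almost all $v$, $\chi(L_v)$ is the sum of the indices of the critical points at which $v^*\circ\phi<0$. Lemma 2.2 therefore gives:
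\begin{equation}\label{local}
\delta(\phi)=\frac1{c_n}\int_L\int_0^\pi\det(\cos\sigma\,A+\sin\sigma\,I)\,d\sigma .
\end{equation}

The following proposition is a form of the Gauss--Bonnet formula of [DK]. We prove it with indices of linear functions, as in [Du, Proposition 5.5 and Theorem 5.8].

\begin{proposition}
If $M$ has cone-like ends, the limit $\kappa(M)$ exists and:
$$\kappa(M)=\chi(M)-\delta(\phi).$$
\end{proposition}
{\it Proof.} Fix $R$ large and let $\eta_R$ be the outward unit conormal of $M_R$. For almost all $v$, Lemma 2.1 applies to $v^*\circ f$ on $M_R$ and gives:
\begin{equation}\label{index}
\sum_{p\in M_R}\ind(v^*\circ f,p)=\chi(M)-\sum_{q\,:\,\langle v,\eta_R(q)\rangle<0}\ind(v^*\circ\phi_R,q).
\end{equation}
We integrate over $S^n$ using Lemma 2.2. The left-hand side gives $2\int_{M_R}K$. The last sum gives the integral of $\det(\cos\sigma\,A_R+\sin\sigma\,I)$ over the bundle of normal half-circles $\{\langle v,\eta_R\rangle<0\}$, where $A_R$ is the shape operator of $\phi_R$. By (i), $\eta_R-\phi_R\to0$ uniformly, so these half-circles tend uniformly to $\{0<\sigma<\pi\}$. By (ii), the integrands and the volume elements converge uniformly. The limit is $c_n\delta(\phi)$ by (\ref{local}). $\hfill\Box$

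\begin{theorem}
Let $n$ be even and let $M^n\to\R^{n+1}$ have cone-like ends and stationary total curvature, that is $\det A\equiv0$ on $L$. Then for every $v\in S^n$ such that $v^\perp$ is transverse to $\phi$, we have:
$$\kappa(M)=\chi(M)-\chi(L_v)\in\Z.$$
If $M$ is orientable, then $\kappa(M)\in2\Z$.
\end{theorem}
{\it Proof.} By Lemma 2.3, $\delta(\phi)=\chi(L_v)$ for all $v\notin\Gamma$. Proposition 3.2 gives the formula.

Assume that $M$ is oriented, with Gauss map $\nu$. Let $R_j\to\infty$. Choose $v\notin\Gamma$ such that $v^*\circ\phi$ is a Morse function and (\ref{index}) holds for every $R_j$. By (i) and (ii), the last sum in (\ref{index}) equals $\chi(L_v)$ for $j$ large. Since $n$ is even, the index of a critical point of $v^*\circ f$ is the sign of the Jacobian of $\nu$. Hence, for $j$ large:
$$\kappa(M)=\deg(\nu_{\vert M_{R_j}},v)+\deg(\nu_{\vert M_{R_j}},-v).$$
By Lemma 2.3 there is a path from $v$ to $-v$ in $S^n\setminus\Gamma$. By (i) and (ii), $\nu(\partial M_{R_j})$ lies in an arbitrarily small neighborhood of $\Gamma$ for $j$ large, so it misses this path. The two degrees are then equal. $\hfill\Box$

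\medskip
If $K$ is integrable, one can also allow ends which satisfy (i) and on which $\phi_R$ tends uniformly to a single point $e$. They contribute nothing. Indeed, if $\langle v,e\rangle\ne0$ and $R$ is large, then $\langle v,\eta_R\rangle$ has constant sign on the corresponding component of $\partial M_R$. This component is closed and odd-dimensional, so its contribution to (\ref{index}) is zero. One then lets $R_j\to\infty$ in (\ref{index}) for fixed $v$ and integrates by dominated convergence.

\medskip
Theorem 3.3 does not extend to codimension two. For a $4$-dimensional submanifold with cone-like ends, $\kappa(M)$ is the integral of the Chern--Gauss--Bonnet form, and the Gauss--Bonnet formula of [DK] can be written:
$$\kappa(M)=\chi(M)-\frac1{4\pi^2}\int_L\Big(\frac{\mathrm{scal}}2-1\Big).$$
Take $M=\{|z_1|^2+1=|z_2|^2=|z_3|^2\}\subset\C^3$. Its link is the flat minimal torus $\{|z_1|=|z_2|=|z_3|\}$ of $S^5$. A flat metric is critical for the total scalar curvature and a minimal submanifold is critical for the volume, so $\kappa(M)$ is stationary. But $\chi(M)=0$ and $\mathrm{Vol}(L)=(2\pi/\sqrt3)^3$, so $\kappa(M)=2\pi/(3\sqrt3)$.

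\section{Case of analytic hypersurfaces of $S^4$}
In this section $L$ is a closed connected $3$-manifold and $\phi:L\to S^4$ is a real analytic immersion with $\det A\equiv0$. We assume that $\phi(L)$ is not an equator.

Let $\Omega$ be the dense open set where the rank of $A$ is maximal. We use the completeness of the relative nullity foliation [Fe]: on $\Omega$, $\ker A$ is tangent to a foliation whose leaves are complete and totally geodesic, are mapped onto great spheres, and have a constant tangent hyperplane of $\phi$ along them.

\begin{lemma}
There is no piece of surface in $L$ which is mapped into a great $2$-sphere and along which the tangent hyperplane is constant. In particular $A$ has rank $2$ on $\Omega$.
\end{lemma}
{\it Proof.} Assume the contrary, and let $\Sigma$ be the $2$-sphere and $H$ the hyperplane. Let us call a lift any local section of $\phi$ over $\Sigma$ along which the tangent hyperplane is $H$. By compactness there is $\varepsilon>0$ such that each point of $L$ has a neighborhood which is an analytic graph over the ball of radius $\varepsilon$ of its tangent equator. By analyticity, a germ of lift at a point of $\Sigma$ extends to the disc of radius $\varepsilon$. Lifts can therefore be continued along all paths. Since $\Sigma$ is simply connected, there is a global lift.

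Near this lift, the cone over $L$ is a graph over $H$. It is given by an analytic function $u(y,s)$, positively homogeneous of degree $1$, where $y\in\R^3\setminus\{0\}$, $|s|/|y|$ is small and $\Sigma$ corresponds to $s=0$. We have $u=O(s^2)$, and $\det A\equiv0$ means that $\Hess u$ has rank at most $2$. As $u\not\equiv0$, we can write:
$$u=s^jg(y)+O(s^{j+1}),\qquad j\ge2,$$
where $g\not\equiv0$ is homogeneous of degree $1-j$. Changing the sign if necessary, we may assume that $g_{\vert S^2}$ has a positive maximum at a point $y$. With respect to the splitting $\R y\oplus T_yS^2$, the Hessian of $g$ at $y$ is block diagonal with blocks:
$$j(j-1)g(y)>0\quad\hbox{ and }\quad\Hess(g_{\vert S^2})+(1-j)g(y)I<0.$$
So it is invertible, and $\Hess u$ has rank at least $3$ at $(y,s)$ for $s\ne0$ small. This is a contradiction. If $A$ had rank $1$ on $\Omega$, the leaves would be surfaces of the excluded kind. $\hfill\Box$

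\begin{theorem}
The line field $\ker A$ extends continuously from $\Omega$ to $L$. It is tangent to the fibres of a topological circle bundle $L\to Y$ over a closed surface. Each fibre is mapped onto a great circle, and the tangent hyperplane is constant along it.
\end{theorem}
{\it Proof.} Let $p\in L$ and let $\Delta_p$ be the set of limits of the lines $\ker A_q$ as $q\to p$ in $\Omega$. We claim that $\Delta_p$ is a single point. After a central projection, a neighborhood of $p$ is the graph of an analytic function $u\not\equiv0$ on a ball of $\R^3$, with $u(0)=0$, $du(0)=0$ and $\det\Hess u\equiv0$. The leaves become straight lines along which $du$ is constant. Since they are complete, $u$ and $du$ vanish near $0$ on each line of $\Delta_p\subset\R P^2$.

We first show that $\Delta_p$ is connected. Take a non-zero column of the adjugate matrix of $\Hess u$ and divide it by the greatest common divisor of its entries in the ring of convergent power series. We get a vector field $Z$ in the kernel of $\Hess u$, whose zero set has dimension at most $1$. If $B_\varepsilon$ is a small ball centered at $0$, then $B_\varepsilon\setminus Z^{-1}(0)$ is connected. The closure of its image in $\R P^2$ under $[Z]$ is thus compact and connected. Since $\Omega$ is dense, $\Delta_p$ is the decreasing intersection of these closures.

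If $\Delta_p$ is not a point, it is therefore infinite. All the homogeneous components $u_j$ of $u$ vanish on $\Delta_p$, as do their differentials. The lowest non-zero component has identically zero Hessian determinant. By the theorem of Gordan and Noether [GN], a ternary form with this property is a polynomial in two linear forms, hence a product of complex linear forms. So infinitely many points of $\Delta_p$ lie on one projective line, which must be real. Then all the $u_j$ and $du_j$ vanish on the corresponding plane, and so do $u$ and $du$. This contradicts Lemma 4.1 and proves the claim.

Thus $p\mapsto\Delta_p$ is a continuous line field. Let $\gamma_p$ be a unit speed geodesic of $L$ starting at $p$ in the direction $\Delta_p$. It is a limit of leaves. Hence it is everywhere tangent to $\Delta$, it is mapped to a great circle, and the tangent hyperplane is constant along it. The fibres of $\phi$ are finite, so $\gamma_p(2\pi k)=p$ for some $k\ge1$. Since $\phi$ is locally injective, for each $k$ this condition on $p$ is open and closed. All the $\gamma_p$ are therefore simple closed curves of the same length $2\pi k$, and they form a partition of $L$.

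Let $D$ be a small disc through $p$ transverse to $\Delta$, and orient $\Delta$ along $D$. The map $(q,s)\mapsto\gamma_q(s)$ is injective on $D\times\R/2\pi k\Z$ if $D$ is small enough. Otherwise, as $D$ shrinks, two of its points would be joined by an arc tangent to $\Delta$ of length tending to $0$, contrary to transversality. By invariance of domain, these maps are bundle charts. $\hfill\Box$

The unoriented Gauss map of $\phi$ factors through $Y$. It is an immersion on the image of $\Omega$, and $\phi_{\vert\Omega}$ covers the tube of radius $\pi/2$ around this immersed surface.

\section{Smooth hypersurfaces of $S^4$ which are not tubes}
We identify $S^4$ with the set of rays of $\R^5=\R\times\C\times\C$, with coordinates $(t,z,w)$, and we put $S^3=\{t=0\}$. The group $GL_5(\R)$ acts on $S^4$ and preserves the rank of the shape operator of a hypersurface.

Fix an integer $m\ge2$ and put $l=m-1$. For $-1<r<1$, let:
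$$T(r)=\exp\Big(\frac1{1-r^2}\Big)-C.$$
The function $T$ is even, $T''>0$ and $rT'\ge0$. We choose the constant $C>0$ so large that $rT'-mT>0$ on $(-1,1)$. Then the functions:
$$P=rT'-T,\qquad E=(m^2-l^2)rT'-m^2T$$
are positive, because $mP=(rT'-mT)+lrT'$ and $E=m(rT'-mT)+lrT'$.

Let $W=(-1,1)\times(\R/2\pi\Z)\times S^1$, where $S^1$ is the set of rays of the $(\lambda,\mu)$-plane. We define $X:W\to S^4$ by:
$$X(r,\theta,\lambda,\mu)=\Big(\lambda,\ e^{im\theta}(\lambda P-i\mu lr),\ e^{il\theta}(-\lambda T'+i\mu m)\Big).$$

\begin{lemma}
The map $X$ is an immersion. Its shape operator has rank $2$, with non-zero eigenvalues of opposite signs.
\end{lemma}
{\it Proof.} Let $G(r,\theta)=(T,e^{im\theta},re^{il\theta})$. The vector $X$ is linear in $(\lambda,\mu)$ and is orthogonal to $G$, $G_r$ and $G_\theta$. So the independent vectors $X_\lambda$ and $X_\mu$ are orthogonal to $G,G_r,G_\theta$, and the vectors $X_r$ and $X_\theta$ are orthogonal to $G$. For $i,j\in\{r,\theta\}$ we have:
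$$\big(-\langle X_i,G_j\rangle\big)=\big(\langle X,G_{ij}\rangle\big)=\begin{pmatrix}\lambda T''&lm\mu\\ lm\mu&-\lambda E\end{pmatrix}.$$
The determinant is $-(\lambda^2T''E+l^2m^2\mu^2)<0$. Hence $X_r,X_\theta,X_\lambda,X_\mu$ are independent and $G$ is a normal vector. The second fundamental form with respect to $G$ is given by the matrix above, bordered by zeros. $\hfill\Box$

We now show that each end of $W$ can be closed smoothly by a solid torus contained in $S^3$. Fix $r_0\in(0,1)$ with $T(r_0)>0$. On $\{z\ne0\}$ we normalize rays by $|z|=1$ and we write $z=e^{i\varphi}$.

\begin{lemma}
There are an open solid torus $O\subset S^3\setminus\{z=0\}$, a compact solid torus $V\subset O$ and a $C^\infty$ function $u:O\to\R$ vanishing on $V$, such that $X$ maps $W\cap\{r>r_0\}$ diffeomorphically onto the graph $t=u(\varphi,w)$ over $O\setminus V$. The sections of $O$ and $V$ by $\{\varphi=\mathrm{const}\}$ are discs which are star-shaped with respect to $w=0$, and:
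$$\{|w|\le|z|\}\subset V\subset\{l|w|\le m|z|\}.$$
\end{lemma}
{\it Proof.} For $r\ge r_0$ we parametrize the rays $(\lambda,\mu)$ by $\lambda P=\cos\tau$ and $-\mu lr=\sin\tau$. Then:
\begin{equation}\label{end}
t=\frac{\cos\tau}{P},\qquad\varphi=m\theta+\tau,\qquad w=-e^{il\theta}(a\cos\tau+ib\sin\tau),
\end{equation}
where $a=T'/P=(r-T/T')^{-1}$ and $b=m/(lr)$. Since:
$$\frac{T}{T'}=\frac{(1-r^2)^2}{2r}\Big(1-Ce^{-1/(1-r^2)}\Big),$$
the functions $a$ and $b$ are positive and $C^\infty$ on $[r_0,1]$, with $a(1)=1$, $a'(1)=-1$ and $b(1)=m/l$. For $r<1$ we have $a'=-TT''/P^2$. So $a'<0$ and $b'<0$ on $[r_0,1]$. We set:
$$\alpha=ma-lb=\frac{mT}{rP},\qquad\beta=mb-la=\frac{E}{lrP}.$$
The function $\beta$ is positive on $[r_0,1]$. The function $\alpha$ is positive on $[r_0,1)$, and $\alpha\sim2m(1-r)^2$ as $r\to1$.

We take $(r,\theta,\varphi)$ as coordinates, so that $\tau=\varphi-m\theta$. Then:
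$$w_\theta=-e^{il\theta}(\alpha\sin\tau-i\beta\cos\tau),$$
and therefore, for some $c>0$:
\begin{align}
\im(\bar w\,w_\theta)&=-a\beta\cos^2\tau-b\alpha\sin^2\tau,\label{star}\\
J:=\im(\bar w_r\,w_\theta)&=-a'\beta\cos^2\tau-b'\alpha\sin^2\tau\ \ge\ c(1-r)^2.\label{jac}
\end{align}
The expression (\ref{star}) is negative, except when $r=1$ and $\cos\tau=0$. So for fixed $r\in[r_0,1]$ and $\varphi$, the argument of $w$ is a strictly decreasing function of $\theta$. Its total change is $2\pi(l-m)=-2\pi$. Thus $\theta\mapsto w$ is a Jordan curve with a polar equation:
$$|w|=\rho(r,\varphi,\arg w).$$
The function $\rho$ is continuous, lies between $a$ and $b$, and is smooth for $r<1$. There $J=\rho\,\rho_r\,\partial_\theta(\arg w)$, so $\rho_r<0$ by (\ref{jac}). We put:
$$O=\{|w|<\rho(r_0,\varphi,\arg w)\},\qquad V=\{|w|\le\rho(1,\varphi,\arg w)\}.$$
The map $(r,\theta,\varphi)\mapsto(\varphi,w)$ is a diffeomorphism from $\{r_0<r<1\}$ onto $O\setminus V$, and $r\to1$ as a point of $O\setminus V$ approaches $V$. We define $u=\cos\tau/P$ on $O\setminus V$ and $u=0$ on $V$.

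It remains to prove that $u$ is smooth. The coordinate vector fields of $(\varphi,\re w,\im w)$ are combinations of $\partial_r,\partial_\theta,\partial_\varphi$ with coefficients of the form $h/J$, where $h$ is smooth up to $r=1$. On the other hand, the function:
$$\frac1P=a\,\frac{(1-r^2)^2}{2r}\,e^{-1/(1-r^2)}$$
and all its derivatives are $O((1-r)^N)$ for every $N$. By (\ref{jac}), the same is true of every derivative of $u$ in the variables $(\varphi,w)$. We conclude with Lemma 2.4. $\hfill\Box$

Replacing $(r,\mu)$ by $(-r,-\mu)$ changes $X=(t,z,w)$ into $(t,z,-w)$. So the end $r\to-1$ can be closed in the same way. Gluing two copies $O_+$ and $O_-$ of $O$ to $W$, we obtain a closed connected manifold $\Lambda_m$ and a $C^\infty$ immersion $\phi_m:\Lambda_m\to S^4$ with $\det A\equiv0$. We denote by $V_+\subset O_+$ the copy of $V$ at the end $r\to1$. Let $U_m$ be the complement in $\Lambda_m$ of the subset $\{|w|\le|z|/4\}$ of $V_+$.

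\begin{lemma}
The manifold $U_m$ is an open solid torus. Along a meridian of $U_m$ drawn on the torus $\{|w|=|z|/3\}\subset V_+$, the arguments of $z$ and $w$ make $2m$ and $2m-1$ turns respectively. Moreover $\delta(\phi_m)=2-2m$.
\end{lemma}
{\it Proof.} The manifold $U_m$ is obtained from $O_-$ by adding products of a torus and an interval, so it is a solid torus with the same meridian. A meridian of $O_+$ is a curve on which $r$ and $\varphi$ are constant. Along it, $\theta$ makes one turn and $\tau$ makes $-m$ turns. The symmetry exchanging the two ends preserves $\theta$ and reverses the circle of rays $(\lambda,\mu)$. So a meridian of $O_-$, pushed through $W$ into $\{r>r_0\}$, is a curve along which $\theta$ makes one turn and $\tau$ makes $m$ turns. By (\ref{end}), $z$ makes $2m$ turns and $w$ makes $l+m$ turns. A radial homotopy in $w$ brings this curve to the given torus.

To compute the defect we apply Lemma 2.3 with $v^*=\re w$. This is allowed because $v$ is proportional neither to a vector $G(r,\theta)$ nor to $(1,0,0)$. On $W$:
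$$\re w=-\lambda T'\cos l\theta-\mu m\sin l\theta.$$
This linear form in $(\lambda,\mu)$ is identically zero exactly at the $2l$ points where $r=0$ and $\sin l\theta=0$. Fix $r_1\in(r_0,1)$. The set $\{|r|\le r_1,\ \re w\le0\}$ projects onto an annulus, and the fibres are closed arcs, except for $2l$ circles. Its Euler characteristic is thus $-2l$. The rest of $\{\re w\le0\}$ consists of two half-disc bundles over a circle, attached along annuli. Hence $\delta(\phi_m)=-2l$. $\hfill\Box$

\begin{theorem}
There is a closed connected embedded $C^\infty$ hypersurface of $S^4$ with $\det A\equiv0$ on which $A$ has rank $0$ on a non-empty open set and rank $2$ on another one. In particular it is not a tube of radius $\pi/2$.
\end{theorem}
{\it Proof.} Take $m=2$ and $l=1$. The map:
$$\iota(r,\theta,\lambda,\mu)=(-r,\theta+\pi,\lambda,-\mu)$$
is a free involution of $W$ which exchanges the two ends, and $X\circ\iota=X$. So $\phi_2$ induces an immersion of the closed manifold $(W/\iota)\cup O_+$. We have to show that it is injective.

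The points mapped to $\{t=0\}$ are those of $V_+$, where $|w|\le2|z|$, and those with $\lambda=0$. For the latter we may assume $\mu=1$ by applying $\iota$. The image is then $(0,-ire^{2i\theta},2ie^{i\theta})$. It satisfies $|w|>2|z|$ and it determines $r$ and $\theta$.

For the other points, since $X$ is linear in $(\lambda,\mu)$, it is enough to consider $t=\lambda=1$. Then $z=e^{2i\theta}x$ and $w=e^{i\theta}y$, where:
$$x=P-i\mu r,\qquad y=-T'+2i\mu.$$
As $\re x>0$, we can define $\omega:(-1,1)\times\R\to\C$ by $\omega(r,\mu)=y/\sqrt x$. This map is odd and $\omega^2=w^2/z$. With $D=rT'-2T>0$, we find:
$$2x^{3/2}\omega_r=-(T''D+2\mu^2)-i\mu T',\qquad2x^{3/2}\omega_\mu=2\mu r+iE.$$
Since $E-rT'=2D$, it follows that:
$$4|x|^3\im(\bar\omega_r\,\omega_\mu)=-D\,(T''E+4\mu^2)\ne0.$$
Furthermore $|\omega|^2\ge(T'^2+4\mu^2)/(|T'|+C+|\mu|)$, so $\omega$ is proper. It is therefore a covering of $\C$, hence a diffeomorphism.

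Two points with the same image have the same $\omega^2$. After applying $\iota$ to one of them if necessary, they have the same $(r,\mu)$. If $y\ne0$, then $w$ determines $\theta$. If $y=0$, then $r=\mu=0$ and $z$ determines $\theta$ modulo $\pi$, that is up to $\iota$. This proves the injectivity.

The rank of $A$ is $0$ on the interior of $V_+$ and $2$ on $W/\iota$, whereas it is constant on a connected tube. $\hfill\Box$

\begin{theorem}
Let $\gamma_1,\ldots,\gamma_k$ be disjoint great circles of $S^3$. For each $j$, choose an integer $m_j\ge2$ and a sign $\epsilon_j$. Let $L$ be obtained from $S^3$ by Dehn surgery on the $\gamma_j$ with coefficients $\epsilon_j\,2m_j/(2m_j-1)$. Then there is a $C^\infty$ immersion $\phi:L\to S^4$ with $\det A\equiv0$ and:
$$\delta(\phi)=1-\sum_{j=1}^k(2m_j-1).$$
\end{theorem}
{\it Proof.} In $S^3$, consider the great circle $\gamma=\{z=0\}$ and its tubular neighborhoods:
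$$B'=\{|w|\ge|z|/2\}\subset B=\{|w|>|z|/4\}.$$
The linear maps $(z,w)\mapsto(\varepsilon z,w)$ send $B$ into arbitrarily small neighborhoods of $\gamma$. So there are $g_j\in GL_4(\R)$, with determinants of prescribed signs, such that $g_j\gamma=\gamma_j$ and the sets $g_jB$ have disjoint closures. We extend $g_j$ to $\R^5$ by the identity on the $t$-axis.

The immersion $\phi_m$ identifies a neighborhood of the end of $U_m$ with the open subset $B\setminus B'$ of $S^3$. For each $j$, we glue $U_{m_j}$ to $S^3\setminus\bigcup_ig_iB'$ along $g_j(B\setminus B')$ by means of $g_j\circ\phi_{m_j}$. The result is a closed manifold. The inclusion of $S^3\setminus\bigcup_i g_iB'$ and the maps $g_j\circ\phi_{m_j}$ agree on the overlaps, so they define a smooth immersion $\phi$ with $\det A\equiv0$.

The meridian and the preferred longitude of $\gamma$ are the curves along which only $z$, respectively only $w$, makes one turn. By Lemma 5.3, replacing $g_jB$ by $U_{m_j}$ is a Dehn surgery with coefficient $\pm2m_j/(2m_j-1)$. This sign changes with the sign of $\det g_j$, so we can make it equal to $\epsilon_j$.

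By (\ref{local}), the defect is the integral of a local quantity, and it equals $1$ for $S^3$. The sets $g_jB$ and $g_j\phi_{m_j}(\Lambda_{m_j}\setminus U_{m_j})$ form a partition of $S^3$. Hence:
$$\delta(\phi)=1+\sum_{j=1}^k\big(\delta(g_j\circ\phi_{m_j})-1\big).$$
Linear maps send hemispheres to hemispheres, so $\delta(g_j\circ\phi_{m_j})=\delta(\phi_{m_j})$ by Lemma 2.3. Lemma 5.3 gives the result. $\hfill\Box$

\begin{corollary}
Infinitely many closed hyperbolic $3$-manifolds admit a $C^\infty$ immersion in $S^4$ with vanishing Gauss--Kronecker curvature. None of them admits an analytic one.
\end{corollary}
{\it Proof.} Walsh [Wa] proved that every two-bridge knot complement is finitely covered by the complement of a link of great circles. Applied to the figure-eight knot, this gives a link of great circles whose complement is hyperbolic of finite volume. By Thurston's hyperbolic Dehn surgery theorem [Th, Chapters 5 and 6], the fillings which avoid a finite set of slopes on each cusp are hyperbolic. Their volumes are smaller than that of the link complement, and tend to it as the slopes tend to infinity. So Theorem 5.5, with $m_1=\cdots=m_k\to\infty$, gives infinitely many distinct hyperbolic manifolds. A closed hyperbolic $3$-manifold is not a circle bundle over a surface, and the last assertion follows from Theorem 4.2. $\hfill\Box$

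By Lemma 5.1 and the Gauss equation, the induced metrics have sectional curvature at most $1$, and every tangent vector lies in a plane of curvature $1$. These hyperbolic manifolds thus carry metrics of constant vector curvature $1$ in the sense of Schmidt and Wolfson [SW].

Finally, all the hypersurfaces of this section occur as links of ends of stationary hypersurfaces of $\R^5$. They are orientable, so they have a global unit normal $\xi$. Let $s\mapsto(x_1(s),x_2(s))$ be a regular plane curve with $x_1>\max\Vert A\Vert$ and $|x_2|\le1$, equal to $(|s|,\mathrm{sign}\,s)$ for $|s|$ large. Then:
$$f(p,s)=x_1(s)\,\phi(p)+x_2(s)\,\xi(p)$$
is a proper immersion of $L\times\R$ with two cone-like ends, both with link $\phi$. Its total curvature is stationary and equals $-2\delta(\phi)$.

\end{document}
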